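\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\newtheorem{thmintro}{Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{fact}[theo]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\se}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\df}{\rangle_{\mathrm{def}}}
\newcommand{\fg}{\widehat G}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk_{\mathrm{def}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Connected elements and definable rank]{Connected elements, definable rank, \\ and the structure of o-minimal groups}
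\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Conversano: a definably connected group $G$ in an arbitrary o-minimal structure is an almost direct product of a finite power of $\Q/\Z$ and of its largest definably connected subgroup $\fg$ of finite definable rank. This rank is at most $\dim \fg$, and is smaller unless $\fg$ is solvable.

The proof constructs $\fg$ from the elements whose definable hull is definably connected. It makes no use of $0$-Sylow subgroups, of the maximal normal torsion-free subgroup, or of the structure of semisimple groups.
\end{abstract}

\maketitle

\section{Introduction}

In an algebraic group, every element has a power that generates a subgroup with connected Zariski closure. Adjoining such an element to a closed subgroup that misses it always raises the dimension. Both remarks remain true for groups definable in o-minimal structures, and in this paper we show that they lead to a short proof of the main theorem of \cite{Con}.

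We first recall the terminology. For a subset $X$ of a definable group $G$, we write $\la X \df$ for the intersection of the definable subgroups containing $X$, which is definable by the descending chain condition. The {\bf definable rank} $\rk(G)$ is the least cardinality of a set $X$ with $\la X \df = G$. A group is {\bf periodic} when it has no element of infinite order. The basic example with infinite definable rank is the periodic group $\Q/\Z$, which can be defined in $(\Q, <, +)$.

\begin{thmintro}[{Conversano \cite[Theorem 2]{Con}}]\label{theo:main}
Let $G$ be a group definable in an o-minimal structure. Among the definably connected subgroups of $G$ with finite definable rank there is one, $\fg$, that contains all the others. It has the following properties.
\begin{enumerate}[(1)]
\item $\fg$ is definably characteristic and $G/\fg$ is periodic.
\item Let $p = \dim(G/\fg)$. There is a central subgroup $A$ of $G^0$ such that $A \cong G^0/\fg \cong (\Q/\Z)^p$, $G^0 = \fg A$, and $F = \fg \cap A$ is finite. Thus
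\[
G^0 \cong (\fg \times (\Q/\Z)^p)/F.
\]
\item $G$ has finite definable rank if and only if $G^0 = \fg$.
\item $\rk(\fg) \leq \dim \fg$, and if equality holds then $\fg$ is solvable.
\end{enumerate}
\end{thmintro}

As in \cite{Con}, the subgroup $A$ is not asserted to be definable.

The proof in \cite{Con}, the only earlier one we know of, obtains $\fg$ by maximality. It treats simple, semisimple and solvable linear groups in turn, and it classifies periodic groups separately. It relies on $0$-Sylow subgroups, the maximal normal definable torsion-free subgroup, the classification of linear tori, the structure of semisimple and of definably compact solvable groups, finite supplements to $G^0$, the automorphisms of $1$-dimensional groups, and Fr\'econ's theorem \cite{Frecon} on $G/Z(G)$.

None of these is needed here. Call an element $c$ {\bf connected} when $\la c \df$ is definably connected, and \emph{define} $\fg$ as the subgroup definably generated by the connected elements. The argument has three steps.
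\begin{itemize}
\item Every element is a torsion element times a connected one. This gives (1), and a dimension count gives the inequality in (4).
\item A linear group is covered by a definable family of abelian subgroups. By uniform finiteness, its periodic definable quotients are therefore finite. This yields $G^0 = Z(G^0)\fg$, from which (2), (3) and the maximality of $\fg$ follow.
\item If equality holds in (4), any two elements of $\fg$ lie in a definable subgroup of dimension at most $2$. The Lie--Kolchin theorem then shows that $\fg$ is solvable.
\end{itemize}

The o-minimal results that we quote are listed in Fact~\ref{fact:fact}. The two deep ones are the linearity of centerless groups \cite{PPS}, which is the older special case of Fr\'econ's theorem, and the count of torsion points \cite{EMPRT}. The latter serves only to identify a periodic abelian group with $(\Q/\Z)^p$, as it does in \cite{Con}.

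Several ideas are borrowed. The splitting of the center in Claim~\ref{claim:split} is Conversano's, and so is the plan of deriving the strict inequality from a $2$-generated subgroup of dimension greater than $2$ \cite[Claims 3.6 and 3.7]{Con}. Lemmas~\ref{lem:factor} and~\ref{lem:W} are variants of standard arguments on lifting torsion and on torsion in nilpotent normal subgroups; see \cite[\S 4]{BJO}. In the last section, which is not used for Theorem~\ref{theo:main}, we also give a short proof of Conversano's answer to Wiegold's problem for definable groups.

\medskip
We work in an arbitrary o-minimal structure $\M$, with no assumption of saturation or of an ambient field. {\bf Definable} means definable in $\M$ with parameters, and definably connected groups are understood to be definable. A definable group is {\bf linear} if it embeds definably in $\GL_m(R)$ for some $m$ and some definable real closed field $R$.

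\section{Linear groups and their connected elements}

In this section we construct $\fg$, bound its definable rank, and show that $\fg = G^0$ when $G$ is linear. We assume the basic properties of o-minimal dimension and uniform finiteness: in a definable family of finite sets, the cardinalities are bounded \cite[Chapters 3 and 4]{vdD}. A definable real closed field has dimension $1$ \cite[\S 3]{Pillay}. We also use the following.

\begin{fact}\label{fact:fact}
Let $G$ be a definable group.
\begin{enumerate}[(a)]
\item $G$ has the descending chain condition on definable subgroups. In particular it has a smallest definable subgroup of finite index $G^0$, and it is definably connected when $G = G^0$. A definable subgroup has finite index if and only if it has the same dimension as $G$. \cite[\S 2]{Pillay}

\item If $N$ is a normal definable subgroup, then $G/N$ is a definable group and $\dim G = \dim N + \dim(G/N)$. \cite[Theorem 7.2]{Edmundo}

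\item If $G$ has bounded exponent, then $G$ is finite. Hence a definably connected abelian group is divisible, since its power maps have finite kernel. \cite[Proposition 6.1]{Strz}, \cite[Corollary 2.15]{Pillay}

\item If $G$ is definably connected and $\dim G \leq 2$, then $G$ is solvable. \cite[Corollary 2.15]{Pillay}, \cite{NPR}

\item If $G$ is definably connected and centerless, then it is definably isomorphic to a direct product of finitely many linear definable groups, possibly over different fields. \cite[Theorems 3.1 and 3.2]{PPS}

\item If $G$ is not definably compact, then it has a torsion-free definable subgroup of dimension $1$. \cite[Theorem 1.2]{PS}

\item If $G$ is abelian, definably connected and definably compact, then for each $k \geq 1$ its $k$-torsion subgroup is isomorphic to $(\Z/k\Z)^{\dim G}$. \cite[Theorem 1.1]{EMPRT}
\end{enumerate}
\end{fact}

Some immediate consequences of (a) will be used without mention. A definably connected subgroup of a definable group $H$ lies in $H^0$. A finite normal subgroup of a definably connected group is central. A definable homomorphism $f$ preserves definable connectedness and satisfies $f(\la X \df) = \la f(X) \df$. If the elements of $X$ commute, then $\la X \df$ is abelian, as it lies in the center of the definable group $C_G(X)$.

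\begin{dfn}
An element $c$ of a definable group $G$ is {\bf connected} if $\la c \df$ is definably connected. We set
\[
\fg = \la\, c \in G : c \mbox{ is connected} \,\df.
\]
\end{dfn}

If a connected element belongs to a definable subgroup $H$, then it belongs to $H^0$. Therefore \emph{a subgroup definably generated by connected elements is definably connected}. In particular $\fg \se G^0$, and $\widehat{G^0} = \fg$.

\begin{lem}\label{lem:factor}
Every element $g$ of a definable group can be written as $g = tc$ with $t, c \in \la g \df$, where $t$ has finite order and $c$ is connected.
\end{lem}

\begin{proof}
Let $C = \la g^n \df$ be minimal among the subgroups of this form, $n \geq 1$. If $k = |C/C^0|$, then $\la g^{nk} \df \se C^0$, so $C = C^0$ by minimality. By Fact~\ref{fact:fact}(c) there is $c \in C$ with $c^n = g^n$. Then $\la c \df = C$, so $c$ is connected. Since $\la g \df$ is abelian, $t = gc\inv$ satisfies $t^n = e$.
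\end{proof}

\begin{lem}\label{lem:hat}
The subgroup $\fg$ is definably connected and definably characteristic, and $G/\fg$ is periodic. Moreover, for every finite $X \se \fg$,
\begin{equation}\label{eq:rank}
\rk(\fg) \leq |X| + \dim \fg - \dim \la X \df.
\end{equation}
In particular, $\rk(\fg) \leq \dim \fg$.
\end{lem}

\begin{proof}
We saw that $\fg$ is definably connected. It is definably characteristic because definable automorphisms permute the connected elements, and $G/\fg$ is periodic by Lemma~\ref{lem:factor}.

Set $H = \la X \df$. If $H \neq \fg$, choose a connected element $c \notin H$ and set $H_1 = \la X \cup \{c\} \df \se \fg$. As $c \in H_1^0$, the subgroup $H$ does not contain $H_1^0$, so $\dim H_1 > \dim H$. Repeating this, we reach $\fg$ after adjoining at most $\dim \fg - \dim H$ elements to $X$. This proves \eqref{eq:rank}. For the last assertion, take $X = \emptyset$.
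\end{proof}

\begin{prop}\label{prop:linear}
Let $G$ be a linear definable group and $N$ a normal definable subgroup. If $G/N$ is periodic, then it is finite.
\end{prop}

\begin{proof}
Say $G \leq \GL_m(R)$, and let $K = R(i)$ be the algebraic closure of $R$.

Suppose first that $G$ is \emph{abelian}. After conjugating in $\GL_m(K)$, we may assume that $G$ lies in the group $T$ of invertible upper triangular matrices over $K$. This group has a definable series with factors $K^\times$ and $(K, +)$. Now $(K, +) \cong (R, +)^2$ and $K^\times = R^{>0} \times S$, where $S$ is the unit circle. So there is a definable series
\[
T = T_0 \rhd T_1 \rhd \dots \rhd T_r = \{e\}
\]
whose factors are definably isomorphic to $(R, +)$, $(R^{>0}, \cdot)$ or $S$. Each of these has dimension $1$ and has an element of infinite order, namely $1$, $2$ and $(3+4i)/5$. (The only roots of unity in $\Q(i)$ are $\pm 1, \pm i$.)

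Let $G_j$ and $N_j$ be the images of $G \cap T_j$ and $N \cap T_j$ in $T_j/T_{j+1}$. If $G_j$ is infinite, it has finite index in $T_j/T_{j+1}$, so it has an element of infinite order. A positive power of this element lies in $N_j$, because $G/N$ is periodic, so $N_j$ is infinite too. Hence
\[
\dim N = \sum_j \dim N_j = \sum_j \dim G_j = \dim G,
\]
and $G/N$ is finite.

For \emph{arbitrary} $G$, the subgroups $A_g = Z(C_G(g))$, $g \in G$, form a definable family of abelian groups with $g \in A_g$. By the abelian case, each $A_g$ has finite image in $G/N$. By uniform finiteness the orders of these images are bounded. Thus $G/N$ has bounded exponent, and it is finite by Fact~\ref{fact:fact}(c).
\end{proof}

Taking $N = \fg$, we recover \cite[Theorem 1]{Con}:

\begin{cor}\label{cor:linear}
If $G$ is a linear definable group, then $\fg = G^0$ and $G$ has finite definable rank.
\end{cor}

\section{The structure theorem}

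We now prove Theorem~\ref{theo:main}. Both of its remaining difficulties, the decomposition and the strict inequality, are reduced to linear groups by the next lemma and Fact~\ref{fact:fact}(e).

\begin{lem}\label{lem:W}
A definably connected group $G$ has a nilpotent normal definable subgroup $W$ such that $G/W$ is centerless and every torsion element of $W$ is central in $G$.
\end{lem}

\begin{proof}
Let $\{e\} = Z_0 \leq Z_1 \leq \dots$ be the upper central series of $G$, whose terms are definable. Their dimensions stabilize, so $Z_{n+2}/Z_n$ is finite for some $n$. It is then central in $G/Z_n$, that is, $Z_{n+2} = Z_{n+1}$. So $W = Z_{n+1}$ is nilpotent and $G/W$ is centerless.

Suppose $t \in Z_{j+2}$, with $j \geq 0$, and $t^k = e$. Every commutator $[g, t]$ is central modulo $Z_j$. Hence $g \mapsto [g, t]Z_j$ is a definable homomorphism $G \to Z_{j+1}/Z_j$, and $[g, t]^k Z_j = [g, t^k]Z_j = Z_j$. Its image is definably connected and of bounded exponent, so it is trivial by Fact~\ref{fact:fact}(c). Thus $t \in Z_{j+1}$. Iterating, $t \in Z_1 = Z(G)$.
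\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Lemma~\ref{lem:hat}, $\fg$ is definably connected, $\rk(\fg) \leq \dim \fg$, and (1) holds. The claims below are proved for every definable group $G$.

\begin{claim}\label{claim:center}
$G^0 = Z(G^0)\fg$. In particular, $G^0/\fg$ is abelian.
\end{claim}

\begin{proof}
We may assume $G = G^0$. Take $W$ as in Lemma~\ref{lem:W}, so that $G/W$ is a finite direct product of linear groups. The periodic group $G/W\fg$ is the product of the images of these factors, and each image is finite by Proposition~\ref{prop:linear}. As $G$ is definably connected, $G = W\fg$.

Given $w \in W$, write $w = tc$ as in Lemma~\ref{lem:factor}. Then $c \in \fg$, and $t$ is a torsion element of $W$, hence central in $G$. So $W \se Z(G)\fg$.
\end{proof}

\begin{claim}\label{claim:split}
Statement (2) holds.
\end{claim}

\begin{proof}
Set $Z = Z(G^0)^0$ and $D = (Z \cap \fg)^0$. By Claim~\ref{claim:center}, $Z\fg$ has finite index in $G^0$, so $G^0 = Z\fg$. Being divisible, $D$ is a direct factor of the abelian group $Z$ \cite[Theorem 21.2]{Fuchs}, say $Z = D \times A$. Then $A$ is central in $G^0$ and $G^0 = \fg A$. The group $F = \fg \cap A$ is finite, as it embeds in $(Z \cap \fg)/D$. Multiplication $\fg \times A \to G^0$ is a surjective homomorphism with kernel $\{(f, f\inv) : f \in F\} \cong F$.

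It remains to identify $A \cong Z/D$ and $G^0/\fg$. The map $Z/D \to G^0/\fg$ is surjective with finite kernel. So if $P$ is either $Z/D$ or $G^0/\fg$, then $P$ is a definably connected periodic abelian group of dimension $p$. By Fact~\ref{fact:fact}(f), $P$ is definably compact. Being divisible and periodic, $P$ is a direct sum of Pr\"ufer groups \cite[Theorem 23.1]{Fuchs}. By Fact~\ref{fact:fact}(g), for each prime $q$ exactly $p$ of the summands are $q$-groups. Hence $P \cong (\Q/\Z)^p$.
\end{proof}

\begin{claim}\label{claim:max}
Statement (3) holds, and $\fg$ contains every definably connected subgroup of $G$ with finite definable rank.
\end{claim}

\begin{proof}
If $G^0 = \fg$, a finite set that definably generates $\fg$, together with coset representatives, definably generates $G$. Conversely, let $G = \la X \df$ with $X$ finite, and let $\Gamma$ be the abstract subgroup of $G/\fg$ generated by the image of $X$. The subgroup $\Gamma \cap (G^0/\fg)$ has finite index in $\Gamma$, so it is finitely generated. It is also periodic and abelian, hence finite. Thus $\Gamma$ is finite, and so definable. It follows that $\Gamma = G/\fg$ and $G^0 = \fg$.

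If $H \leq G$ is definably connected with finite definable rank, then (3) applied to $H$ gives $H = \widehat H \se \fg$.
\end{proof}

\begin{claim}\label{claim:pair}
If $G$ is definably connected and $\dim \la a, b \df \leq 2$ for all $a, b \in G$, then $G$ is solvable.
\end{claim}

\begin{proof}
The hypotheses pass to definable quotients. With $W$ as in Lemma~\ref{lem:W}, each linear direct factor of $G/W$ is such a quotient, and it is enough to show that these factors are solvable. So we may assume $G \leq \GL_m(R)$. Then $G = \fg$ by Corollary~\ref{cor:linear}. Let $K = R(i)$ and let $U = \{g \in G : (g - 1)^m = 0\}$ be the set of unipotent elements of $G$.

Let $a, b \in G$ be connected. The group $B = \la a, b \df$ is definably connected of dimension at most $2$, hence solvable by Fact~\ref{fact:fact}(d). Its Zariski closure in $\GL_m(K)$ is solvable as well. This closure is connected, since its identity component meets $B$ in a definable subgroup of finite index. By the Lie--Kolchin theorem \cite[\S 17.6]{Hum}, $B$ is conjugate in $\GL_m(K)$ to a group of upper triangular matrices. Consequently, for connected $a$ and $b$,
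\begin{equation}\label{eq:unip}
[a, b] \in U, \qquad \mbox{and} \qquad a, b \in U \ \Rightarrow\ ab\inv \in U.
\end{equation}

Every $u \in U$ is connected. Indeed, $\la u \df$ lies in a conjugate of the unitriangular group, which is torsion-free in characteristic $0$, so $t = e$ in Lemma~\ref{lem:factor}. By \eqref{eq:unip}, $U$ is therefore a subgroup, clearly definable and normal. As a group of unipotent matrices, it is nilpotent by Kolchin's theorem \cite[\S 17.5]{Hum}. Finally, $G/U$ is definably generated by the images of the connected elements, and these commute by \eqref{eq:unip}. So $G/U$ is abelian and $G$ is solvable.
\end{proof}

If $\fg$ is not solvable, Claim~\ref{claim:pair} provides $a, b \in \fg$ with $\dim \la a, b \df \geq 3$. Taking $X = \{a, b\}$ in \eqref{eq:rank}, we get $\rk(\fg) \leq 2 + \dim \fg - 3 < \dim \fg$. This proves (4), and the theorem.
\end{proof}

\section{On normal generation}

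The solution of Wiegold's problem in \cite{Con} also goes through the structure of semisimple groups. One can instead adapt the familiar argument for finite perfect groups (for the finite case, see \cite[4.2]{LW}), using only Fact~\ref{fact:fact}(a) and (b).

\begin{theo}[{Conversano \cite[Theorem 5]{Con}}]
A perfect definable group $G$ has an element that lies in no proper normal definable subgroup.
\end{theo}

\begin{proof}
Assume $G \neq \{e\}$, and call a subgroup \emph{maximal} if it is maximal among the proper normal definable subgroups.

Every proper normal definable subgroup $N$ lies in a maximal one. To see this, enlarge $N$ so that its dimension is as large as possible. If $G/N$ is finite, the assertion is clear. Otherwise all proper normal definable subgroups of $G/N$ are finite, so $G/N$ is definably connected and they are all central. The center of the perfect group $G/N$ is proper, and its pre-image is therefore maximal.

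Let $N$ be maximal and let $A, B$ be normal definable subgroups not contained in $N$. Then $G = AN = BN$, so $G = [G, G] \se (A \cap B)N$ and $A \cap B \not\se N$. Thus, if $N$ contains a finite intersection of maximal subgroups, it is one of them.

By the descending chain condition, the intersection of all maximal subgroups equals $N_1 \cap \dots \cap N_k$ for some distinct maximal $N_i$. By the previous paragraph there are no other maximal subgroups, and for each $i$ there is $g_i \notin N_i$ that belongs to $N_j$ for all $j \neq i$. The product $g_1 \cdots g_k$ lies in no $N_i$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJO} E.~Baro, E.~Jaligot and M.~Otero, \emph{Commutators in groups definable in o-minimal structures}, Proc. Amer. Math. Soc. 140 (2012), 3629--3643. Section numbers refer to arXiv:1006.0130.

\bibitem{Con} A.~Conversano, \emph{Definable rank, o-minimal groups, and Wiegold's problem}, arXiv:2307.12474, version dated June 24, 2026.

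\bibitem{vdD} L.~van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Series 248, Cambridge University Press, 1998.

\bibitem{Edmundo} M.~J. Edmundo, \emph{Solvable groups definable in o-minimal structures}, J. Pure Appl. Algebra 185 (2003), 103--145.

\bibitem{EMPRT} M.~J. Edmundo, M.~Mamino, L.~Prelli, J.~Ramakrishnan and G.~Terzo, \emph{On Pillay's conjecture in the general case}, Adv. Math. 310 (2017), 940--992.

\bibitem{Frecon} O.~Fr\'econ, \emph{Linearity of groups definable in o-minimal structures}, Selecta Math. (N.S.) 23 (2017), 1563--1598.

\bibitem{Fuchs} L.~Fuchs, \emph{Infinite abelian groups}, Vol.~I, Academic Press, 1970.

\bibitem{Hum} J.~E. Humphreys, \emph{Linear algebraic groups}, Graduate Texts in Mathematics 21, Springer, 1975.

\bibitem{LW} J.~C. Lennox and J.~Wiegold, \emph{Generators and killers for direct and free products}, Arch. Math. 34 (1980), 296--300.

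\bibitem{NPR} A.~Nesin, A.~Pillay and V.~Razenj, \emph{Groups of dimension two and three over o-minimal structures}, Ann. Pure Appl. Logic 53 (1991), 279--296.

\bibitem{PPS} Y.~Peterzil, A.~Pillay and S.~Starchenko, \emph{Definably simple groups in o-minimal structures}, Trans. Amer. Math. Soc. 352 (2000), 4397--4419.

\bibitem{PS} Y.~Peterzil and C.~Steinhorn, \emph{Definable compactness and definable subgroups of o-minimal groups}, J. London Math. Soc. (2) 59 (1999), 769--786.

\bibitem{Pillay} A.~Pillay, \emph{On groups and fields definable in o-minimal structures}, J. Pure Appl. Algebra 53 (1988), 239--255.

\bibitem{Strz} A.~Strzebonski, \emph{Euler characteristic in semialgebraic and other o-minimal groups}, J. Pure Appl. Algebra 96 (1994), 173--201.

\end{thebibliography}

\end{document}
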